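\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\cM}{\mathcal M}

\begin{document}
\begin{frontmatter}
\title{Fusion of solitons into breathers in a deformed ferromagnet: Sharp threshold for weak localised inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long electromagnetic waves in a ferromagnet with variable exchange obey a perturbed integral modified KdV (PIMKdV) equation. In simulations of this equation, Saravanan and Arnaudon saw two solitons of opposite polarity collide on a localised wall and leave as a breather. We prove that this transition occurs and find its threshold for weak walls. A wall of height $\beta$ changes the discriminant of the two scattering eigenvalues by $\beta\cM+O(\beta^2)$, with $\cM$ explicit, and creates radiation of size $O(\beta)$ in $L^2$. Every nonzero wall profile fuses some soliton pairs and splits some breathers, and the critical speed difference is of order $|\beta|^{1/2}$. The estimates remain valid as the eigenvalues collide, and for the energy-conserving form of the equation they hold for all later times. We also construct double walls for which the outcome alternates between a breather and two solitons any prescribed number of times as the height grows.
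\end{abstract}
\begin{keyword}
Inhomogeneous ferromagnet, mKdV breathers, soliton capture, Darboux transformation
\end{keyword}
\end{frontmatter}

\section{Introduction}

An electromagnetic pulse in a saturated ferromagnet can carry a localised rotation of the magnetization, and it is natural to ask how far defects of the material can reshape it. Nakata \cite{Nakata} showed that one long-wave mode of the Landau--Lifshitz--Maxwell system obeys the modified KdV (mKdV) equation. Its solitons are full turns of the magnetization in either sense, and its breathers \cite{Wadati} are bound states of two opposite turns. The integrable flow never converts one type into the other.

Saravanan and Arnaudon \cite{SA} added a site-dependent exchange, of the kind studied in \cite{Bala}, and obtained the PIMKdV equation. They found numerically that a soliton and an antisoliton meeting on a localised inhomogeneity, or wall, can emerge as a breather, and that the outcome alternates as the wall is raised. They offered a tentative explanation, but no criterion or proof.

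The spectral picture of such a transition is known. Clarke et al.\ \cite{Clarke} showed, by varying the initial data of the unperturbed equation, that a pair of opposite solitons turns into a breather when two real eigenvalues meet and become complex. Perturbation theory for scattering data \cite{KM,KN} gives formal predictions of capture in nearly integrable models, notably for sine-Gordon kinks \cite{KiMa}. The break-up of perturbed mKdV breathers was recently studied numerically in \cite{HRSY}.

On the rigorous side, breathers of the unperturbed equation are stable \cite{AM}, and Koch and Tataru \cite{KT} proved stability of multisolitons uniformly near multiple eigenvalues. In these works the eigenvalues do not move. Mu\~noz \cite{Munoz} followed a single soliton through a slowly varying medium for all time. Holmer, Perelman and Zworski \cite{HPZ} followed two mKdV solitons in a slowly varying potential over a long finite time, provided that the eigenvalues stay apart. We know of no earlier proof that an inhomogeneity creates an mKdV breather from two solitons.

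Here we give such a proof. Theorem~\ref{thm:main} describes the passage of a soliton--antisoliton pair or a right-moving breather through a weak wall. Theorem~\ref{thm:capture} gives the threshold for fusion and splitting in closed form, and Theorem~\ref{thm:alt} establishes alternation for a double wall. The main observation is that the PIMKdV equation has a zero-curvature form whose defect is localised at the wall and \emph{does not depend on the solution}. The motion of the eigenvalues can therefore be controlled by the $L^2$ norm alone.

\subsection*{Structure of the paper}
Section~\ref{sec:model} presents the model and its energy law. Section~\ref{sec:dyn} introduces coordinates that are regular at a double eigenvalue and derives their evolution. The three theorems are proved in Section~\ref{sec:wall}, and Section~\ref{sec:end} discusses their scope.

\section{The inhomogeneous model}\label{sec:model}

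\subsection{Reduction of the Maxwell--Landau system}

We briefly repeat the formal reduction, because two of our coefficients differ from those printed in \cite{SA}. In physical variables $(X,T)$, with light speed $c_L$ and exchange profile $f$, the system is
\[
\mathbf M_T=\mathbf M\wedge\big[J(f\mathbf M_X)_X+\gamma\mathbf H\big],\qquad (h+m)_{TT}=c_L^2h_{XX},\qquad H^x=-M^x,
\]
where $m=M^y+iM^z$ and $h=H^y+iH^z$. Put $x=\varepsilon(X-VT)$ and $t=\varepsilon^3T$, and take $f=f(x)$ as in \cite{SA}. Write $m=e^{i\theta}+O(\varepsilon^2)$, $M^x=\varepsilon n$, $h=\mu m+\varepsilon^2k$ and $u=\theta_x$. Maxwell's equation gives $\mu=V^2/(c_L^2-V^2)$ and $k_x=-2\mu(1+\mu)m_t/V$. The Landau--Lifshitz equation gives
\[
n=-\frac{Vu}{\gamma(1+\mu)},\qquad -Vn_x=J(fu)_x+\gamma\operatorname{Im}(e^{-i\theta}k).
\]
Hence $k=2\mu(1+\mu)V^{-1}\big(p+i(gu)_x\big)e^{i\theta}$ with $p$ real, where
\[
g=A_0-\alpha f,\qquad A_0=\frac{V^3}{2\gamma^2\mu(1+\mu)^2},\qquad \alpha=\frac{VJ}{2\gamma\mu(1+\mu)}.
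\]
The equation for $k_x$ now splits into $p_x=u(gu)_x$ and $\theta_t+(gu)_{xx}+up=0$. This is the case $\nu=0$ of
\begin{equation}\label{eq:main}
u_t+(gu)_{xxx}+(up)_x=2\nu(g''u)_x,\qquad p_x=u(gu)_x,\qquad \nu\in\{0,1\}.
\end{equation}
The constant of integration in $p$ is a boundary condition. With $p_\pm=p(\pm\infty)$, we fix it by a parameter $\Lambda\in\mathbb R$:
\begin{equation}\label{eq:bc}
p_++p_-=\Lambda[p],\qquad [p]:=p_+-p_-=\tfrac12\int g'u^2\,dx .
\end{equation}
The equation printed in \cite{SA} is exactly the case $\nu=\Lambda=1$. It has $f''u_x-f'''u$ where the reduction above gives $3f''u_x+f'''u$. We treat both versions, and everything below is a rigorous statement about \eqref{eq:main}--\eqref{eq:bc} on the line.

\subsection{On walls and the energy}

Normalise $A_0=1$ and let $g=1+\beta w$ with $\beta$ small. A \emph{wall} is a smooth real function with $|w^{(k)}(x)|\le C_ke^{-\kappa|x|}$ for some $\kappa>0$ and all $k\ge0$. The wall of \cite{SA} is $w=-2\alpha\sech2x$. Multiplying \eqref{eq:main} by $2gu$ and integrating gives
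\begin{equation}\label{eq:energy}
E=\int gu^2\,dx,\qquad \dot E=\Lambda[p]^2+2\nu\int(gg'''-g'g'')u^2\,dx .
\end{equation}
Thus the energy is conserved for $\nu=\Lambda=0$. Our results hold up to the time
\[
T_*=\begin{cases}\infty,&\nu=0,\ \Lambda\le0,\\ |\beta|^{-3},&\nu=0,\ \Lambda>0,\\ |\beta|^{-1},&\nu=1.\end{cases}
\]
In each case $T_*$ is much longer than the period, of order $|\beta|^{-1/2}$, of the breathers that we shall produce.

We write $\|\cdot\|$ for the $L^2$ norm and $\jb s=1+|s|$. The positive constants $c$ and $C$ may change from line to line.

\begin{lemma}\label{lem:exist}
Real data in $H^\infty=\bigcap_kH^k$ give a unique local solution, of class $C^1$ in time with values in $H^\infty$. It continues as long as $\|u\|$ stays bounded.
\end{lemma}

\begin{proof}
We use weighted energies as in \cite{CKS}. Write $p=\frac12gu^2+q$, so that $q_x=\frac12g'u^2$, $|q|\lesssim\|u\|^2$ and $(up)_x=(\frac32gu^2+q)u_x+g'u^3$. In $\frac d{dt}\int h_k(\partial^ku)^2$, the coefficient of $(\partial^{k+1}u)^2$ is $2(k+3)h_kg'-3(h_kg)'$. It vanishes for $h_k=g^{1+2k/3}$. The usual commutator estimates then give
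\[
\frac d{dt}\sum_{j\le k}\int h_j(\partial^ju)^2\le C(\|u\|_{H^2})\|u\|_{H^k}^2,\qquad k\ge2 .
\]
This persists when a small viscosity $-\epsilon\partial^4u$ is added to $u_t$, which gives local existence. The estimate with weight $h_0$ for a difference of solutions gives uniqueness. It remains to bound $\|u\|_{H^2}$ on a finite interval on which $\|u\|$ is bounded.

Let $v=gu$ and $\vartheta'=\sech\kappa x$. Kato's smoothing identity \cite{Kato} takes the form
\[
\frac d{dt}\int\vartheta gu^2=-3\int\vartheta'v_x^2+\int\vartheta'(2uvp-p^2)+O(1).
\]
The second integral is $O(1+\|\sqrt{\vartheta'}v\|_\infty^2)=O(1+\|\sqrt{\vartheta'}v_x\|)$. Hence $\|\sqrt{\vartheta'}u\|_\infty^2$ is integrable in time.

Now let $I_k=\int h_ke_k$, where $e_1=u_x^2-\frac14u^4$ and $e_2=u_{xx}^2-\frac52u^2u_x^2+\frac18u^6$ are conserved densities of mKdV. In $\dot I_k$ the terms without a derivative of $g$ cancel, and so does $(\partial^{k+1}u)^2$. What remains is $\int qh_k'e_k$, together with even monomials that have coefficients $O(e^{-\kappa|x|})$ and whose degree plus number of derivatives is at most $2k+4$. After integration by parts, the worst of these are $u^2u_x^2$ and $u^6$ for $k=1$, and $u^2u_{xx}^2$, $uu_x^2u_{xx}$ and $u_x^4$ for $k=2$. Therefore
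\[
|\dot I_1|\lesssim(1+\|\sqrt{\vartheta'}u\|_\infty^2)(1+\|u_x\|^2),\qquad |\dot I_2|\le C(\|u\|_{H^1})(1+\|u_{xx}\|^2).
\]
The Gagliardo--Nirenberg and Gronwall inequalities bound first $\|u\|_{H^1}$ and then $\|u\|_{H^2}$.
\end{proof}

\section{Dynamics of the scattering data}\label{sec:dyn}

\subsection{Two-pole profiles}

For $g=1$, equation \eqref{eq:main} is $u_t+u_{xxx}+\frac32u^2u_x=0$. Let $(a,D)$ range over a compact subset of
\[
\mathcal P=\{a>0,\ -a^2/3<D<a^2\}.
\]
Constants may depend on this subset, but not on the positions $x_1,x_2\in\mathbb R$ below. Put
\begin{gather*}
z_{1,2}=a\pm\sqrt D,\qquad \delta=\sqrt{\max(D,0)},\qquad v_1=a^2+3D,\qquad v_2=3a^2+D,\\
\xi=a(x-x_1),\qquad y=x-x_2,\qquad S=\frac{\sinh(\sqrt D\,y)}{\sqrt D},\qquad \tau=\cosh^2\xi+a^2S^2,\\
Q(x;a,D,x_1,x_2)=4\,\partial_x\arctan\frac{aS}{\cosh\xi}.
\end{gather*}
With $x_j=x_0+v_jt$, this is a classical solution of mKdV \cite{Wadati,WO}. For $D>0$ it consists of two solitons of opposite polarity and speeds $z_1^2,z_2^2$, which collide at $x=x_0$ when $t=0$. For $D=0$ it is the double-pole solution. For $D<0$ it is a breather of speed $v_1>0$, and it changes sign when $x_2$ is shifted by $\pi/\sqrt{-D}$.

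\begin{lemma}\label{lem:env}
Each profile has a nonempty set $\Sigma$, contained in two intervals of bounded length, such that $Q$ and its derivatives in $(\xi,y)$ are $O(e^{-c\dist(x,\Sigma)})$. This remains true after bounded shifts of $(\xi,y)$. On $\Sigma$ we have $\jb ye^{\delta|y|-|\xi|}\ge c$. Moreover,
\[
|\nabla_{a,D,x_1,x_2}Q|\lesssim\jb{x_1-x_2}^3e^{-c\dist(x,\Sigma)} .
\]
\end{lemma}

\begin{proof}
Let $H=(s_0^2+S^2)^{1/2}/\cosh\xi$ with $s_0$ a large constant, and let $\Sigma=\{H=1\}$. Since $S_y^2=1+DS^2$,
\[
|\partial_x\log H+a\tanh\xi|\le\max(1/s_0,\delta)\le a-c .
\]
So $\log H$ has bounded slope, and outside a bounded neighbourhood of $x_1$ it decreases away from $x_1$ at a rate at least $c$. Also $0<\log H(x_1)\lesssim\jb{x_1-x_2}$. Hence $\Sigma$ lies in two intervals of bounded length within $C\jb{x_1-x_2}$ of $x_1$, and $H/(1+H^2)\lesssim e^{-c\dist(x,\Sigma)}$.

The function $F=aS/\cosh\xi$ and its derivatives in $(\xi,y)$ are $O(H)$, and $1+F^2$ is comparable to $1+H^2$. Thus all derivatives of $\arctan F$ are $O(H/(1+H^2))$. Bounded shifts change $H$ by a bounded factor. The inequality on $\Sigma$ follows from $|S|\le|y|e^{\delta|y|}$. Finally, $\partial_DS_y=yS/2$ shows that a derivative in $a$ or $D$ costs at most a factor $\jb\xi+\jb y^3$.
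\end{proof}

\subsection{Scattering coordinates}

Let $\sigma_1,\sigma_3$ be the Pauli matrices, $\sJ=\sigma_3\sigma_1$ and $\sL=\frac12(z\sigma_3+u\sJ)$. Fix a closed disc $\Omega\subset\{\operatorname{Re}z>0\}$ with real centre that contains all the points $z_{1,2}$ in its interior. The Jost solutions of $\varphi_x=\sL\varphi$ are $\varphi=e^{zx/2}m^-$ and $\psi=e^{-zx/2}m^+$, with $m^-(-\infty)=e_1$ and $m^+(+\infty)=e_2$. Let $W=\det(\varphi,\psi)$.

The Volterra equations
\[
m_1^-=1+\tfrac12\int_{-\infty}^xum_2^-\,dx',\qquad m_2^-=-\tfrac12\int_{-\infty}^xe^{-z(x-x')}um_1^-\,dx'
\]
and their analogues for $m^+$ give the following standard facts for complex $u$ in a bounded set of $L^2$. The functions $m^\pm$ are uniformly bounded and holomorphic in $(z,u)$. They satisfy $m^-(+\infty)=We_1$, $m^+(-\infty)=We_2$ and
\begin{equation}\label{eq:jost}
|m_2^-|+|m_1^+|\lesssim u^\sharp:=e^{-c|\cdot|}*|u|,\qquad |m_1^--1|+|m_2^+-1|+|W-1|\lesssim\|u\|^2 .
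\end{equation}

Put
\[
P=(z-a)^2-D,\qquad \ell=ax_1+(z-a)x_2,\qquad b=-e^\ell,\qquad \omega=e^{zx-\ell}=e^{\xi+(z-a)y}.
\]
We write $\equiv$ for congruence modulo $P$ of holomorphic functions on $\Omega$. Let $|F|_P$ be the largest modulus of a coefficient of the remainder of $F$. Then $|FG|_P\lesssim|F|_P|G|_P$ and $|F|_P\lesssim\sup_{\partial\Omega}|F|$.

A real $u\in L^2$ is \emph{admissible with coordinates} $(a,D,x_1,x_2)$ if $\varphi\equiv b\psi$. For $D\ne0$ this says that $z_1,z_2$ are eigenvalues with norming constants $b(z_j)$. The definition also makes sense at $D=0$.

\subsection{Darboux scheme}

The next lemma is a real two-pole version of the uniform stability estimate of \cite{KT}. We give a direct proof of the form that we need, using the matrix Darboux transformation of \cite{Sakh}.

\begin{lemma}\label{lem:stab}
The profile $Q$ is admissible with its own coordinates, and it has $\|Q\|^2=16a$ and $W=P(z)/P(-z)$. Every admissible $u$ has $\rho^2:=\|u\|^2-16a\ge0$. If $\rho$ is small, then $|W/P|\ge c$ on $\Omega$ and
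\[
\|u-Q(\cdot\,;a,D,x_1,x_2)\|\le C\rho .
\]
\end{lemma}

\begin{proof}
\emph{The transformation.} Let $A$ be a real $2\times2$ matrix with characteristic polynomial $P$. Let $\Psi$ be a real matrix solution of
\begin{equation}\label{eq:Psi}
\Psi'=\tfrac12(\sigma_3\Psi A+u\sJ\Psi)
\end{equation}
that annihilates no eigenvector of $A$. Define
\[
\Gamma=\int_0^\infty e^{-sA^T}\Psi^T\Psi e^{-sA}ds>0,\quad Y=\Psi\Gamma^{-1},\quad \Pi=Y\Psi^T,\quad \sT=I-Y(z+A^T)^{-1}\Psi^T,
\]
and $\tilde u=u+2\Pi_{12}$. Then $A^T\Gamma+\Gamma A=\Psi^T\Psi$. This gives $\Gamma'=\frac12\Psi^T\sigma_3\Psi$, $\tr\Pi=4a$ and $\det\sT=P(z)/P(-z)$. Differentiation yields
\begin{gather}
Y'=\tfrac12(-\sigma_3YA^T+\tilde u\sJ Y),\qquad \sT'=\tilde\sL\sT-\sT\sL,\notag\\
\tilde u^2-u^2=2(\Pi_{11}-\Pi_{22})'=4(\log\det\Gamma)''.\label{eq:trace}
\end{gather}
So $\tilde\Psi=\sJ Y$ solves \eqref{eq:Psi} for $(\tilde u,A^T)$. It has $\tilde\Gamma=\Gamma^{-1}$ and $\tilde\Pi=\sJ\Pi\sJ^T$, and therefore transforms $\tilde u$ back to $u$.

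Both $\Pi$ and $\sT$ are invariant, at each $x$, under $(\Psi,A)\mapsto(\Psi O,O^{-1}AO)$ for invertible $O$. Take $A=\left(\begin{smallmatrix}a&1\\D&a\end{smallmatrix}\right)$ and $r=(1,0)$. For a vector function $F(z)$, let $\Pi[F]$ be built from the matrix with rows $rF_i(A)$. By the invariance, $\Pi[F]$ is unchanged when $F$ is multiplied by a scalar function that is invertible modulo $P$. Also, $(r,A)$ may be replaced by any cyclic pair with the same characteristic polynomial.

\emph{Adding two poles to zero.} For the zero potential, take the solution of \eqref{eq:Psi} given by $F=e^{-zx/2}(\omega,1)$. If $D\ne0$, diagonalise $A$ over $\mathbb C$ and rescale the rows to $\boldsymbol\omega=(\omega_1,\omega_2)$ and $\mathbf1=(1,1)$, where $\omega_j=\omega(z_j)$. Then
\begin{equation}\label{eq:explicit}
\Gamma_{jk}=\frac{1+\omega_j\omega_k}{z_j+z_k},\qquad \det\Gamma=\frac{De^{2\xi}\tau}{a^2z_1z_2},\qquad 2\Pi_{12}=\frac{4a(S_y\cosh\xi-aS\sinh\xi)}{\tau}=Q .
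\end{equation}
The matrix $\sT$ tends to $\diag(1,\det\sT)$ at $-\infty$ and to $\diag(\det\sT,1)$ at $+\infty$. So the Jost solutions of $Q$ are $\sT e_1e^{zx/2}$ and $\sT e_2e^{-zx/2}$, and $W=\det\sT$. The equation for $\Gamma$ gives $\sT(z_j)F(z_j)=0$, which is admissibility. Identity \eqref{eq:trace} gives $Q^2=4\partial_x^2\log\tau$ and $\|Q\|^2=16a$. The case $D=0$ follows by continuity.

\emph{Removing two poles.} Let $u$ be admissible, and let $\Psi$ have rows $r\varphi_i(x,A)$. Then $\Psi e^{-Ax/2}\to e_1r$ at $-\infty$ and $\Psi e^{Ax/2}\to e_2rb(A)$ at $+\infty$. Hence $\Pi$ goes from $\diag(4a,0)$ to $\diag(0,4a)$, and \eqref{eq:trace} gives $\|\tilde u\|^2=\|u\|^2-16a=\rho^2$. The Jost solutions of $\tilde u$ are $\sT\varphi/\det\sT$ and $\sT\psi/\det\sT$. Therefore $W/P=\tilde W/P(-z)$, which is bounded below for small $\rho$ by \eqref{eq:jost}.

Let $\Gamma_0$ be the value of $\Gamma$ for $\Psi=e_1r$. The limits above give
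\[
\tilde\Psi e^{A^Tx/2}\to-e_2r\Gamma_0^{-1}\ \text{ at }-\infty,\qquad \tilde\Psi e^{-A^Tx/2}\to e_1r\Gamma_0^{-1}b(A^T)^{-1}\ \text{ at }+\infty .
\]
Expanding in the Jost solutions of $\tilde u$, we find that $\tilde\Psi$ has rows $s\,(b^{-1}\tilde\varphi_i-\tilde\psi_i)(A^T)$ with $s=r\Gamma_0^{-1}\tilde W(A^T)^{-1}$. The row $s$ is cyclic because $\tilde\Gamma>0$. Thus
\[
u=\tilde u+2\Pi_{12}[F],\qquad F=\omega\tilde m^-+\tilde m^+ .
\]

\emph{The estimate.} Fix $x$, and put $F^0=(\omega\tilde m_1^-,\tilde m_2^+)$. By \eqref{eq:jost}, $F_1=F_1^0+\epsilon_1F_2^0$ and $F_2=F_2^0+\epsilon_2F_1^0$, with $\sup_\Omega|\epsilon_i|\lesssim\tilde u^\sharp(x)\lesssim\rho$.

Choose a real basis in which $F^0$ has $\Gamma=I$, and call its matrix of rows $\Psi_0$. Then $A+A^T=\Psi_0^T\Psi_0$ is nonnegative with trace $4a$. So $\Psi_0$ and the symmetric part of $A$ are bounded. Since $\det A=a^2-D$, the skew part is bounded too. Consequently $|\epsilon_i(A)|\lesssim\tilde u^\sharp(x)$, and $e^{-sA}$ decays uniformly. Passing from $F^0$ to $F$ therefore changes $\Psi$, $\Gamma$ and $\Pi$ by $O(\tilde u^\sharp(x))$.

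Finally, $|\log(\tilde m_1^-/\tilde m_2^+)|_P\lesssim\rho^2$. By \eqref{eq:explicit}, $2\Pi_{12}[F^0]$ is the value of $Q$ with $(\xi,y)$ shifted by $O(\rho^2)$. Lemma~\ref{lem:env} now gives $|u-Q|\lesssim|\tilde u|+\tilde u^\sharp+\rho^2e^{-c\dist(x,\Sigma)}$, and the right side has norm $O(\rho)$.
\end{proof}

The wall acts on the eigenvalues through the densities
\[
R_k[u](x)=\frac1{2\pi i}\oint_{\partial\Omega}z^kG\,dz,\qquad G=\frac{m_2^-m_1^+}{W},\qquad k=1,3 .
\]
They are localised near the two-pole profile even when radiation is present.

\begin{lemma}\label{lem:R}
(i) For the mKdV solution $U(t)=Q(\cdot\,;a,D,x_0+v_1t,x_0+v_2t)$,
\[
R_1[U]=\tfrac12\partial_x^2\log\tau=\tfrac18U^2,\qquad R_3[U]=-\tfrac12\partial_t\partial_x\log\tau .
\]
(ii) There is $\eta>0$ such that $\|u-Q\|\le\eta$ implies
\[
|R_k[u]|\lesssim e^{-c\dist(x,\Sigma)},\qquad |R_k[u]-R_k[Q]|\lesssim\|u-Q\|\,e^{-c\dist(x,\Sigma)} .
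\]
\end{lemma}

\begin{proof}
(i) By continuity we may take $D\ne0$. Since $W_z(z_j)=\int\varphi_2\psi_1\,dx$, the residue $\varrho_j$ of $G$ at $z_j$ is the product of the two components of the eigenfunction, normalised to have integral one. The eigenfunctions are the columns of $\sJ Y$. In the notation of \eqref{eq:explicit}, $\varrho_j$ is therefore proportional to $\omega_j(\boldsymbol\omega\Gamma^{-1})_j(\mathbf1\Gamma^{-1})_j$.

Let $\partial_j=\omega_j\,\partial/\partial\omega_j$. We have $\partial_x\log\det\Gamma=4a-\mathbf1\Gamma^{-1}\mathbf1^T$, and inverting the $2\times2$ matrix gives
\[
\partial_j\big(\mathbf1\Gamma^{-1}\mathbf1^T\big)=\frac{a-z_j}{az_j}\,\omega_j(\boldsymbol\omega\Gamma^{-1})_j(\mathbf1\Gamma^{-1})_j .
\]
As $\partial_j\log\det\Gamma$ goes from $0$ at $-\infty$ to $2$ at $+\infty$, we obtain $\varrho_j=\frac12\partial_j\partial_x\log\tau$. Now use $\partial_x=\sum z_j\partial_j$ and $\partial_t=-\sum z_j^3\partial_j$.

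(ii) Allow $u$ to be complex with $\|u-Q\|\le2\eta$. For small $\eta$ we have $|W|\ge c$ on $\partial\Omega$, so $R_k$ is bounded. Suppose that $l=\frac12\dist(x,\Sigma)$ is large, and let $u^\flat$ be $u$ cut off to $[x-l,x+l]$. Its norm is at most $3\eta$, so $W^\flat$ is close to one and $G^\flat$ is holomorphic in $\Omega$.

On this interval the two potentials agree. Expanding $\varphi$ and $\psi$ in $\varphi^\flat,\psi^\flat$ at the left and right endpoints respectively gives $m^\pm(x)=\lambda_\pm m^{\pm\flat}(x)+O(e^{-cl})$ with bounded $\lambda_\pm$. Hence $W=\lambda_+\lambda_-W^\flat+O(e^{-cl})$ and $G(x)=G^\flat(x)+O(e^{-cl})$ on $\partial\Omega$. Cauchy's theorem gives the first bound. The second follows from the Schwarz lemma applied to $\zeta\mapsto R_k[Q+\zeta(u-Q)](x)-R_k[Q](x)$.
\end{proof}

\subsection{Equations of motion}

Define $\sB=\frac12(B_1\sigma_1+B_2\sJ+B_3\sigma_3)$ by
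\[
B_1=-z(gu)_x,\quad B_2=-(gu)_{xx}-up-z^2gu+2\nu g''u,\quad B_3=-z^3g-zp+2\nu zg''.
\]
Using $[\sigma_3,\sJ]=2\sigma_1$, $[\sJ,\sigma_1]=2\sigma_3$ and $[\sigma_3,\sigma_1]=2\sJ$, one checks that \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:lax}
\sL_t-\sB_x+[\sL,\sB]=\tfrac12d\,\sigma_3,\qquad d(x,z)=z^3g'-2\nu zg''' .
\end{equation}
The defect $d$ does not contain $u$, and $\int d\,dx=0$. We use it to put the classical perturbation formulas \cite{KM,KN} in a form that is regular at $D=0$.

\begin{lemma}\label{lem:mod}
If a solution is admissible with small $\rho$ at one time, then it is admissible at nearby times, with $C^1$ coordinates. They satisfy
\begin{align}
\dot a&=-\tfrac12\int(g'R_3-2\nu g'''R_1)\,dx,\label{eq:a}\\
2a\dot D&=\int g'\big((a^2-D)^2R_1-(a^2+D)R_3\big)dx+2\nu\int g'''\big(R_3-(a^2+D)R_1\big)dx,\label{eq:D}\\
\ell_t&\equiv z^3+\tfrac12\Lambda[p]z-\tfrac12\int d\,N\,dx,\label{eq:l}
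\end{align}
where, for either choice of sign,
\begin{equation}\label{eq:N}
|N\mp1|_P\lesssim u^\sharp(x)\big(1+\jb y^3e^{\mp\xi+\delta|y|}\big),\qquad |N|_P\lesssim\jb y^3 .
\end{equation}
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $W$ keeps exactly two zeros in $\Omega$. They define a real polynomial $P$ that is $C^1$ in $t$. Since $W\equiv0$ and $\psi\ne0$, the vector $\varphi$ is congruent to a multiple of $\psi$ at one point $x$, and hence at all points by the differential equation. The multiplier is real and $C^1$ in $t$. It has the form $-e^\ell$, because the exponential is a local diffeomorphism of $\mathbb R[z]/P$.

\emph{Eigenvalues.} Let $Z^-=\varphi_t-\sB\varphi$ and $Z^+=\psi_t-\sB\psi$. By \eqref{eq:lax},
\[
Z^-_x=\sL Z^-+\tfrac12d\sigma_3\varphi,\qquad Z^+_x=\sL Z^++\tfrac12d\sigma_3\psi .
\]
Put $B^\pm=-z^3-zp_\pm$. Then $e^{-zx/2}Z^-\to-\frac12B^-e_1$ at $-\infty$, and $e^{zx/2}Z^+\to\frac12B^+e_2$ at $+\infty$. In $W_t=\det(Z^-,\psi)+\det(\varphi,Z^+)$, integrate the derivative of each term from its own end of the line. Since $\det(\sigma_3\varphi,\psi)=W(1+2G)$, this gives
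\[
W_t/W=-\tfrac12z[p]+\int d\,G\,dx .
\]
By the argument principle, $\dot a$ and $\dot D$ are $-\frac1{2\pi i}\oint FW_t/W\,dz$ with $F=\frac12$ and $F=z-a$. Equations \eqref{eq:a} and \eqref{eq:D} follow, because $PG$ is holomorphic and
\[
2a(z-a)z\equiv z^3-(a^2+D)z,\qquad 2a(z-a)z^3\equiv(a^2+D)z^3-(a^2-D)^2z .
\]

\emph{Positions.} Put $\chi=(\varphi-b\psi)/P$ and $W_1=W/P$, so that $\det(\psi,\chi)=-W_1$. Applying $\partial_t-\sB$ to $P\chi$ gives $Z^--bZ^+-\ell_tb\psi\equiv P_t\chi$. Taking the determinant with $\chi$, we get
\[
\det(Z^-,\chi)-b\det(Z^+,\chi)\equiv-\ell_tbW_1 .
\]
We have $e^{zx/2}\chi\to-bW_1e_2$ at $-\infty$ and $e^{-zx/2}\chi\to W_1e_1$ at $+\infty$. Integrating as before shows that the left side equals
\[
\tfrac12(B^-+B^+)bW_1+\tfrac12\int_{-\infty}^xd\det(\sigma_3\varphi,\chi)+\tfrac12b\int_x^\infty d\det(\sigma_3\psi,\chi).
\]
Reduce the integrands modulo $P$ and use $\varphi\equiv b\psi$. This proves \eqref{eq:l}, with $N$ the remainder of $\det(\sigma_3\psi,\chi)/W_1$. Explicitly,
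\begin{equation}\label{eq:Nform}
N\equiv1+\frac{2m_1^+}{W_1}\,\frac{m_2^-+\omega^{-1}m_2^+}{P}\equiv-1-\frac{2m_2^-}{W_1}\,\frac{\omega m_1^-+m_1^+}{P}.
\end{equation}

Here $\omega^{\mp1}$ may be replaced by its remainder modulo $P^2$. The coefficients of that cubic are $O(\jb y^3e^{\mp\xi+\delta|y|})$, since divided differences are bounded by derivatives on the segment $[z_1,z_2]$. Estimating on $\partial\Omega$ with \eqref{eq:jost} gives the first bound in \eqref{eq:N}. It implies the second when $\delta|y|\le1$.

If $\delta|y|>1$, evaluate $N(z_j)$ by the first form in \eqref{eq:Nform} when $\omega_j\ge1$, and by the second otherwise. L'H\^opital's rule gives $N(z_j)=O(\jb y/\delta)$. Hence $|N|_P\lesssim\jb y/\delta^2\le\jb y^3$.
\end{proof}

\section{Effect of a wall on colliding solitons}\label{sec:wall}

\subsection{Propagation through a localised inhomogeneity}

For $(a_0,D_0)\in\mathcal P$ and $x_0\in\mathbb R$, let $U(t)$ be the mKdV solution with coordinates $a_0$, $D_0$ and $x_j^0(t)=x_0+v_j(a_0,D_0)t$. Define
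\begin{equation}\label{eq:M}
\Phi(x)=\int_{\mathbb R}U(t,x)^2dt,\qquad \cM=\frac1{16a_0}\int\big((a_0^2-D_0)^2w'-2\nu(a_0^2+D_0)w'''\big)\Phi\,dx .
\end{equation}

\begin{theorem}\label{thm:main}
Fix a wall $w$, the parameters $\nu$ and $\Lambda$, a constant $C_0$, and a compact set of triples $(a_0,D_0,x_0)\in\mathcal P\times\mathbb R$. There are $\beta_0,c,C>0$ with the following property. Let $0<|\beta|\le\beta_0$, and let $t_0\le0$ be finite with $|t_0|\le T_*$. Suppose that $u(t_0)=U(t_0)$ or, more generally, that $u(t_0)\in H^\infty$ is admissible with the coordinates of $U(t_0)$ and $\rho(t_0)\le C_0\min(|\beta|,1/|t_0|)$.

Then the solution of \eqref{eq:main}--\eqref{eq:bc} exists and is admissible on $[t_0,T_*)$, and
\begin{gather}
\rho(t)+\|u(t)-Q(\cdot\,;a(t),D(t),x_1(t),x_2(t))\|\le C|\beta|,\label{eq:T1}\\
|\dot a|+|\dot D|\le C|\beta|e^{-c|t|},\qquad |\dot x_j-v_j(a,D)|\le C(\beta^2+|\beta|e^{-c|t|}).\label{eq:T2}
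\end{gather}
For $t\ge0$, with $\mathcal R=\beta^2+|\beta|(e^{-c|t_0|}+e^{-ct})$,
\begin{equation}\label{eq:T3}
|D(t)-D_0-\beta\cM|+\Big|a(t)-a_0-\frac{\nu\beta}8\int w'''\Phi\,dx\Big|\le C\mathcal R .
\end{equation}
\end{theorem}

\begin{proof}
Write $Q(t)$ for the profile with the current coordinates, and put $\rho_0=\rho(t_0)$ and $\Theta(t)=\min(1,e^{ct})$. Consider the largest interval starting at $t_0$, inside $[t_0,T_*)$, on which $u$ exists, has $C^1$ coordinates and satisfies
\begin{equation}\label{eq:boot}
|a-a_0|+|D-D_0|+\rho\le|\beta|^{1/2},\qquad |x_j-x_j^0|\le|\beta|^{1/2}\jb t .
\end{equation}

\emph{Step 1: the eigenvalues.} On $\mathcal P$ we have $av_1-\delta v_2=\min_j\operatorname{Re}z_j^3>0$. So for small $\beta$ and large $|t|$,
\begin{equation}\label{eq:far}
|x|\le c|t|\quad\Longrightarrow\quad-\operatorname{sgn}(t)\,\xi-\delta|y|\ge c|t| .
\end{equation}
By Lemma~\ref{lem:env}, the sets $\Sigma$ of $Q(t)$ and $U(t)$ avoid this region. For both sets and all $t$ in the interval, it follows that
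\begin{equation}\label{eq:overlap}
\int e^{-\kappa|x|-c\dist(x,\Sigma)}dx\lesssim e^{-c|t|}.
\end{equation}
Lemmas~\ref{lem:stab}--\ref{lem:mod} now give the first bound in \eqref{eq:T2}, together with
\begin{equation}\label{eq:s1}
|a-a_0|+|D-D_0|\lesssim|\beta|\Theta(t),\qquad \int e^{-\kappa|x|}u^2\,dx\lesssim e^{-c|t|}+\rho^2 .
\end{equation}

\emph{Step 2: a first bound on the radiation.} By \eqref{eq:s1}, $|[p]|\lesssim|\beta|(e^{-c|t|}+\rho^2)$. Since $\rho^2\le|\beta|$, the energy law \eqref{eq:energy} gives, in each of the three cases defining $T_*$,
\begin{equation}\label{eq:Edot}
\dot E\le2\nu\beta\int w'''u^2\,dx+C\beta^2e^{-c|t|}+C\rho^2/T_* .
\end{equation}
On the other hand,
\begin{equation}\label{eq:rho}
\rho^2=E-16a-\beta\int wu^2\,dx .
\end{equation}
With \eqref{eq:s1}, these yield $\rho(t)^2\lesssim\rho_0^2+|\beta|\Theta(t)+T_*^{-1}\int_{t_0}^t\rho^2$. As $t-t_0\le2T_*$, Gronwall's inequality gives $\rho^2\lesssim\rho_0^2+|\beta|\Theta$.

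\emph{Step 3: the positions.} Since $\int d\,dx=0$, we may replace $N$ in \eqref{eq:l} by $N+\operatorname{sgn}t$. For large $|t|$, on the middle half of the region in \eqref{eq:far}, we have $u^\sharp\lesssim\rho+e^{-c|t|}$ and we use the first bound in \eqref{eq:N}. Elsewhere, and for bounded $t$, we use the second bound with $\jb y\lesssim\jb x+\jb t$. The result is
\begin{equation}\label{eq:ldot}
|\ell_t-z^3|_P\lesssim|\beta|(\rho+e^{-c|t|}).
\end{equation}
Now $\ell=a(x_1-x_2)+x_2z$ and $z^3\equiv a(v_1-v_2)+v_2z$. Integrate \eqref{eq:ldot}, using \eqref{eq:s1}, Step 2 and $\rho_0|t_0|\le C_0$. Since $|t|\Theta(t)$ is bounded for $t\le0$, we obtain
\begin{equation}\label{eq:pos}
|x_j-x_j^0|\lesssim|\beta|\big(1+\max(t,0)\big).
\end{equation}

\emph{Step 4: comparison with $U$.} Lemma~\ref{lem:env} gives $\|Q(t)-U(t)\|\lesssim|\beta|\jb t^4$, and so $\|u-U\|\lesssim\rho+|\beta|\jb t^4$. If $\|u-U\|\le\eta$, apply the second bound of Lemma~\ref{lem:R}(ii) around $U$. Otherwise apply the first bound to $u$ and $U$ separately. In both cases \eqref{eq:overlap} absorbs the powers of $t$ and gives
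\begin{equation}\label{eq:Rdiff}
\int e^{-\kappa|x|}\big|R_k[u]-R_k[U]\big|\,dx\lesssim(\rho+|\beta|)e^{-c|t|}.
\end{equation}
Writing $u^2-U^2=(Q^2-U^2)+2Q(u-Q)+(u-Q)^2$, we also have
\begin{equation}\label{eq:udiff}
\int e^{-\kappa|x|}|u^2-U^2|\,dx\lesssim(\rho+|\beta|)e^{-c|t|}+\rho^2 .
\end{equation}

\emph{Step 5: the radiation is $O(\beta)$.} Lemma~\ref{lem:R}(i) gives $(U^2)_t=-8\partial_xR_3[U]$. So \eqref{eq:a} and \eqref{eq:Rdiff} imply
\[
16\dot a+\beta\frac d{dt}\int wU^2\,dx=2\nu\beta\int w'''U^2\,dx+O\big(|\beta|(\rho+|\beta|)e^{-c|t|}\big).
\]
Subtract this from \eqref{eq:Edot} and integrate. The terms of first order in $\beta$ cancel. For $\bar\rho(t)=\sup_{[t_0,t]}\rho$, equations \eqref{eq:rho} and \eqref{eq:udiff} leave
\[
\bar\rho(t)^2\lesssim\beta^2+|\beta|\bar\rho(t)+T_*^{-1}\int_{t_0}^t\bar\rho^{\,2}.
\]
Hence $\rho\lesssim|\beta|$. This proves \eqref{eq:T1} and, by \eqref{eq:ldot}, the rest of \eqref{eq:T2}.

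For small $\beta$ we have strictly improved \eqref{eq:boot}. At an endpoint before $T_*$, the solution would continue by Lemma~\ref{lem:exist}, the coordinates would converge by \eqref{eq:T2}, and Lemma~\ref{lem:mod} would extend them. So the interval is $[t_0,T_*)$.

\emph{Step 6: the outgoing parameters.} Integrate \eqref{eq:a} and \eqref{eq:D}. Replacing $(u,a,D)$ on the right by $(U,a_0,D_0)$ and extending the time integral to $\mathbb R$ costs $O(\mathcal R)$. At fixed $x$ we have $\partial_x\log\tau\to\mp2a_0$ as $t\to\pm\infty$. Lemma~\ref{lem:R}(i) therefore gives
\[
\int R_1[U]\,dt=\tfrac18\Phi,\qquad \int R_3[U]\,dt=2a_0 .
\]
The constant integrates to zero against $w'$ and $w'''$, which leaves \eqref{eq:T3}.
\end{proof}

If $T_*=\infty$, then $(a,D)$ converges exponentially to a limit $(a_+,D_+)$. By Lemma~\ref{lem:env}, this limit may replace $(a(t),D(t))$ in \eqref{eq:T1} for $t\ge0$. When $D_+<0$, the solution thus stays forever within $C|\beta|$ of the space and time translates of one breather. By \eqref{eq:T2} it also keeps oscillating, since $x_2-x_1$ grows at the rate $2(a_+^2-D_+)+O(\beta)$.

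\subsection{Threshold of the soliton--breather transition}

By \eqref{eq:T3}, the sign of $D$ can change only when $D_0=O(\beta)$. So the outcome is decided by the value $\cM_0(x_0)$ of $\cM$ at $D_0=0$. It involves the Macdonald function $K_{is}(k)=\int_0^\infty e^{-k\cosh\xi}\cos(s\xi)\,d\xi$.

\begin{theorem}\label{thm:capture}
We have
\begin{equation}\label{eq:M0}
\cM_0(x_0)=8a_0^3\int_0^\infty k^2(1+8\nu k^2)K_{3ik}(k)\int_{\mathbb R}w(x)\sin\big(2a_0k(x-x_0)\big)\,dx\,dk .
\end{equation}
For every wall $w\ne0$ and every $a_0>0$, this function is real analytic and takes both signs.

In the setting of Theorem~\ref{thm:main}, there is $C$ such that, whenever $|t_0|$ and $t<T_*$ are at least $C\log(1/|\beta|)$,
\begin{align*}
D_0<-\beta\cM_0(x_0)-C\beta^2\quad&\Longrightarrow\quad D(t)<0\quad\text{(a breather leaves the wall)},\\
D_0>-\beta\cM_0(x_0)+C\beta^2\quad&\Longrightarrow\quad D(t)>0\quad\text{(two solitons leave the wall)}.
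\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:env} and \eqref{eq:overlap}, $\cM$ is locally Lipschitz in $(a_0,D_0,x_0)$. So \eqref{eq:T3} gives $D(t)=D_0+\beta\cM_0+O(|\beta D_0|+\beta^2)$. If $|D_0|$ exceeds a large multiple of $|\beta|$, then $D(t)$ and $D_0+\beta\cM_0$ both have the sign of $D_0$. Otherwise the error is $O(\beta^2)$. This proves the two implications.

To compute $\cM_0$, first take $a_0=1$ and $x_0=0$, and call the resulting time integral $\Phi_1$. Use $\xi=x-t$ and $x$ as independent variables. Then $\tau=|Z|^2$ with $Z=\cosh\xi+i(3\xi-2x)$, and
\[
\Phi_1(x)=4\int(\partial_\xi+\partial_x)^2\log\tau\,d\xi=16+32\operatorname{Re}\int\frac{d\xi}{Z^2}.
\]
Inserting $Z^{-2}=\int_0^\infty ke^{-kZ}dk$ gives an absolutely convergent double integral, so
\[
\Phi_1(x)=16+64\int_0^\infty kK_{3ik}(k)\cos(2kx)\,dk .
\]
In general $\Phi(x)=a_0^{-1}\Phi_1(a_0(x-x_0))$ by scaling. Substitution in \eqref{eq:M} and integration by parts give \eqref{eq:M0}.

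Thus $\cM_0$ is the derivative of
\[
x_0\longmapsto4a_0^2\int_0^\infty k(1+8\nu k^2)K_{3ik}(k)\int_{\mathbb R}w(x)\cos\big(2a_0k(x-x_0)\big)\,dx\,dk .
\]
Since $|K_{3ik}(k)|\le K_0(k)$, this is the Fourier integral of an integrable, exponentially decaying function. It is therefore real analytic and tends to zero at $\pm\infty$. The function $K_{3ik}(k)$ is real analytic for $k>0$ and tends to $+\infty$ as $k\to0$, so its zeros are isolated. As $\hat w$ is continuous and not identically zero, the Fourier integral is not identically zero either. Its derivative must take both signs.
\end{proof}

The incoming speeds differ by $z_1^2-z_2^2=4a_0\sqrt{D_0}$. Hence, where $\beta\cM_0(x_0)<0$, the critical speed difference for fusion is
\[
4a_0\sqrt{-\beta\cM_0(x_0)}+O(|\beta|^{3/2}).
\]
Where $\beta\cM_0(x_0)>0$, the wall instead splits weakly bound breathers. Every nonzero wall does both, at suitable collision points and for either sign of $\beta$.

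These outcomes survive sufficiently small smooth perturbations of $U(t_0)$ in $L^2$. As in Lemma~\ref{lem:mod}, such data are admissible with nearby coordinates and small $\rho$. Since $v_1\ne v_2$, those coordinates belong to nearby values of $(a_0,D_0,x_0,t_0)$.

For the wall $w=-2\alpha\sech2x$ of \cite{SA}, formula \eqref{eq:M0} becomes
\[
\cM_0(x_0)=8\pi\alpha a_0^3\int_0^\infty k^2(1+8\nu k^2)K_{3ik}(k)\,\frac{\sin(2a_0kx_0)}{\cosh(\pi a_0k/2)}\,dk .
\]
This function is odd. A collision exactly at the centre has no first-order effect on $D$. Outside a discrete set, exactly one of the two positions $\pm x_0$ can fuse a pair.

\subsection{Alternation with the height of the wall}

For one weak wall, the leading term of the outgoing $D$ is linear in $\beta$, so it changes sign at most once. Repeated alternation appears when the captured pair has time to oscillate before it leaves the inhomogeneity. The mechanism is a phase condition, as in the resonance windows of kink collisions \cite{CSW}.

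Let $w\ne0$ be any wall and take $a_0=1$. By Theorem~\ref{thm:capture}, we can choose $x^\pm$ and $\lambda>0$ such that
\[
\cM_0(x^-)=-m<0,\qquad \lambda\cM_0(x^+)=2m .
\]
Put $L_n=L$ for odd $n$ and $L_n=L+x^+-x^-$ for even $n$.

\begin{theorem}\label{thm:alt}
Fix $n_*\in\mathbb N$ and let $L$ be sufficiently large. Take
\[
g=1+\beta\big(w(x)+\lambda w(x-L)\big)
\]
and the two-soliton datum $u(-L)=U(-L)$ with $(a_0,D_0,x_0)=(1,L^{-2},x^-)$. Then the heights
\[
\beta_n=\frac1m\Big(\frac1{L^2}+\frac{n^2\pi^2}{4L_n^2}\Big),\qquad n=1,\dots,n_*,
\]
increase with $n$. For $\beta=\beta_n$, the solution satisfies \eqref{eq:T1} on $[-L,T_*)$. For $2L\le t<T_*$ it has $D(t)<0$ if $n$ is odd, and $D(t)>0$ if $n$ is even.
\end{theorem}

\begin{proof}
The heights increase because $L_n/L\to1$. They are all comparable to $L^{-2}$. We apply the proof of Theorem~\ref{thm:main} twice: to the first bump for $t\le L/2$, and to the second for $t\ge L/2$.

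The other bump is harmless in each stage. In the first stage, \eqref{eq:boot} gives $\xi-\delta|y|\ge c|t-L|$ and $|y|\lesssim|t-L|$ on the region $|x-L|\le c|t-L|$. So the bump at $L$ contributes to each estimate the same terms as the bump at $0$, with $e^{-c|t|}$ replaced by $e^{-c|t-L|}$. Since $|t-L|\ge|t|/2+L/4$, this factor is $O(\beta e^{-c|t|/2})$, and the new terms are absorbed by the existing errors. In the second stage the roles are exchanged, and we use $t\ge|t-L|/2+L/4$.

At $t_1=L/2$, the first stage gives $\rho=O(L^{-2})$ and parameters
\[
a_1=1+O(L^{-2}),\qquad D_1=L^{-2}-m\beta_n+O(L^{-4})=-\frac{n^2\pi^2}{4L_n^2}+O(L^{-4}).
\]
By \eqref{eq:pos}, $x_j(t_1)=x^-+v_j(a_1,D_1)t_1+O(L^{-1})$. Now decrease $x_2$ by $n\pi/\sqrt{-D_1}=2L_n+O(L^{-1})$. This multiplies $b$ by $(-1)^n$ modulo $P$, so it gives coordinates for $(-1)^nu$, which solves the same equation.

For the mKdV breather through these new coordinates, $v_1=1+O(L^{-2})$ and $v_2-v_1=2+O(L^{-2})$. Hence its positions $x_1$ and $x_2$ coincide at time $L_n+O(L^{-1})$, at the point $L+x^{(n)}+O(L^{-1})$. Here $x^{(n)}=x^-$ for odd $n$ and $x^{(n)}=x^+$ for even $n$.

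Move the origin to that time and to $x=L$. The initial time is then $-L/2+O(1)$, so the hypothesis on $\rho$ in Theorem~\ref{thm:main} holds. Since $\cM$ is Lipschitz, the second stage gives, for original times $t\ge2L$,
\[
D(t)=L^{-2}-m\beta_n+\lambda\beta_n\cM_0(x^{(n)})+O(L^{-3}).
\]
This is at most $-cL^{-2}$ for odd $n$ and at least $cL^{-2}$ for even $n$.
\end{proof}

\section{Conclusion}\label{sec:end}

We have proved that the soliton--breather transition observed in \cite{SA} occurs for every nonzero wall profile, however small its height. The outcome is decided by the sign of $D_0+\beta\cM_0(x_0)$, outside a window of width $O(\beta^2)$. For the energy-conserving equation the capture is permanent. For the equation as printed in \cite{SA}, we have shown that it lasts until time $1/|\beta|$, which is of the order of $|\beta|^{-1/2}$ breather periods.

The results concern weak walls, and $\beta_0$ is not explicit, so they do not certify the particular runs of \cite{SA}. Alternation is proved for a double wall, and the case of a single tall wall remains open. As in \cite{SA}, the passage from the Maxwell--Landau system to the reduced equation is formal and takes the inhomogeneity to be a function of the moving coordinate. Within that model, formula \eqref{eq:M0} is linear in $w$, so it can be used directly to design a wall that fuses or splits a given pair near the threshold.

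\end{document}
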